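\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[Integral points on hyperbolically embedded varieties]{A short proof of persistence and of Urata's theorem for hyperbolically embedded varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javanpeykar and Levin showed that finiteness of integral points on a hyperbolically embedded variety persists under extension of the base field. They deduced this from a logarithmic version of Urata's theorem. We give a short direct proof which uses no rigidity theorem and no moduli space of maps. By the mean value property, the maps from a fixed curve are equicontinuous even at the punctures. Hence they have bounded degree and are determined by their values at finitely many points. As a by-product, adding Chevalley's theorem, we recover the logarithmic Urata theorem. The compactification may be singular and the boundary need not be a divisor.
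\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In \cite{Lang}, Lang used specialization to carry Siegel's theorem from number rings to all finitely generated integral domains of characteristic zero. One expects every finiteness theorem for integral points to extend in this way. The purpose of this note is to give an elementary proof of that expectation for hyperbolically embedded varieties, where it is a theorem of Javanpeykar and Levin \cite{JL}.

We first recall their terminology. Fix an algebraically closed field $k$ of characteristic zero. Call a variety $X$ over $k$ \emph{arithmetically hyperbolic over $k$} if it has a separated model $\mathcal{X}$ of finite type over a finitely generated subring $A\subset k$ such that $\mathcal{X}(B)$ is finite whenever $B$ is a finitely generated ring with $A\subset B\subset k$. Call it \emph{absolutely arithmetically hyperbolic} if $X_L$ has this property over every algebraically closed field $L\supset k$. The expectation above then takes the following form; see \cite{JAut, JL}.

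\begin{conjecture}[Persistence Conjecture]
Every arithmetically hyperbolic variety over $k$ is absolutely arithmetically hyperbolic.
\end{conjecture}

Let $\Xbar$ be a projective variety, let $D\subset\Xbar$ be closed, and put $X=\Xbar\setminus D$. Over $\CC$, write $d_X$ for the Kobayashi pseudo-distance of the reduced analytic space of $X$. Then $X$ is \emph{hyperbolically embedded} in $\Xbar$ if any two distinct points of the closure of $X$ have neighbourhoods $U$ and $U'$ with $d_X(U\cap X,U'\cap X)>0$; see \cite[\S3.3]{KobayashiBook}. Over $k$, as in \cite{JL}, we require this for the complexification of some model of $(\Xbar,D)$ over a subfield $k_0\subset k$, along some embedding $k_0\to\CC$. This condition is clearly preserved when $k$ is enlarged.

The following is the main theorem of \cite{JL} (Theorem~1.4 there), without the assumptions that $\Xbar$ is smooth and that $D$ is a divisor.

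\begin{theorem}[Main Result, I]\label{thm:I}
Let $X$ be a hyperbolically embedded open subscheme of a projective variety $\Xbar$ over $k$. If $X$ is arithmetically hyperbolic over $k$, then it is absolutely arithmetically hyperbolic.
\end{theorem}

Javanpeykar and Levin reach this through an extension of a theorem of Urata \cite{Urata} to non-compact targets \cite[Theorem~1.7]{JL}. We reprove that result too, again without the two assumptions.

\begin{theorem}[Main Result, II]\label{thm:II}
Let $X$ be a hyperbolically embedded open subscheme of a projective variety $\Xbar$ over $k$. For an integral variety $Y$ over $k$ and points $y\in Y(k)$ and $x\in X(k)$, only finitely many morphisms $Y\to X$ send $y$ to $x$.
\end{theorem}

The argument of \cite{JL} has four main inputs: the degree inequality of Pacienza--Rousseau \cite{PR}, constructibility of $\Hom(C,X)$ in a Hom-scheme \cite{JLitt}, a structure theorem for compactified spaces of holomorphic maps \cite[Theorem~6.4.10]{KobayashiBook}, and the persistence criterion of \cite{JAut}. The shortest route that we know in the literature replaces the third input by the later rigidity theorem of Javanpeykar--Lu--Sun--Zuo \cite[Theorems~B--D]{JLSZ}. It still needs the other three, and still passes through Theorem~\ref{thm:II}.

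Our proof of Theorem~\ref{thm:I} does not pass through Theorem~\ref{thm:II}. It rests on one finiteness criterion (Theorem~\ref{thm:criterion}):
\begin{quote}
\emph{A set of morphisms from a curve to $X$ is finite as soon as it takes only finitely many values at each of infinitely many points.}
\end{quote}
The criterion needs only the distance-decreasing property of $d_X$, the mean value property, the Arzel\`a--Ascoli theorem, and the homotopy invariance of the degree. Both main results are instances of it. In Theorem~\ref{thm:I}, the sets of values are finite because they consist of integral points over smaller rings. In Theorem~\ref{thm:II}, they are finite because they are bounded and constructible.

Several of the ideas have precedents. Lemma~\ref{lem:disc} is a form of Noguchi's extension-convergence theorem; see \cite{Noguchi, JK} and \cite[\S6.3]{KobayashiBook}. Its use of short circles around the puncture goes back to Grauert--Reckziegel and Kwack \cite{Kwack}. The proofs known to us continue with winding numbers or area estimates; since our maps already extend across the puncture, an average is enough. The degree bound in Proposition~\ref{prop:bounded} is a weak form of that in \cite{PR}, and deriving it from Arzel\`a--Ascoli is classical when the target is compact. The specialization and induction in Section~\ref{section:integral} follow Javanpeykar's treatment of mildly bounded varieties \cite[\S4]{JAut}; Licht \cite{Licht} also combines degree bounds with specialization. Finally, the idea of trapping pointed maps in a small ball near the base point, used in Section~\ref{section:urata}, is taken from \cite{JLSZ}, where it is combined with Liouville's theorem on a Hom-scheme. What we add is the mean value proof, and the observation that comparing values at finitely many points makes rigidity and moduli spaces unnecessary.

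\begin{con}
Varieties are separated schemes of finite type. From now on $X$ is hyperbolically embedded in $\Xbar$, and we fix a closed immersion $\Xbar\subset\PP^n_k$. The letter $C$ denotes a smooth integral curve over $k$, with smooth projective model $\Cbar$. We identify $\Hom_k(C,X)$ with the set of morphisms $f:\Cbar\to\PP^n_k$ such that $f(C)\subset X$, and put $\deg f=\deg f^*\OO(1)$. For $F\subset\Hom_k(C,X)$ and $t\in\Cbar(k)$, we write $F(t)=\{f(t): f\in F\}$. The unit disc is $\Delta$, and $\Delta^*=\Delta\setminus\{0\}$. Equicontinuity refers to the Fubini--Study distance.
\end{con}

\section{Maps from curves in the logarithmic case}

Suppose first that $k=\CC$. As $\Xbar$ is compact, the definition of a hyperbolic embedding gives, for sequences $p_j$ and $p'_j$ in $X$ and a point $q\in\Xbar$,
\begin{equation}\label{eq:hyp}
p_j\to q \quad\text{and}\quad d_X(p_j,p'_j)\to 0 \qquad\Longrightarrow\qquad p'_j\to q.
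\end{equation}
Indeed, the sequence $p'_j$ can have no limit point other than $q$. The next lemma is the only place where we use the Kobayashi pseudo-distance.

\begin{lemma}\label{lem:disc}
Let $k=\CC$. The holomorphic maps $g:\Delta\to\PP^n$ with $g(\Delta^*)\subset X$ are equicontinuous at $0$.
\end{lemma}

\begin{proof}
If not, there are such maps $g_j$ and points $z_j\to0$ with $g_j(0)\to p$ and $g_j(z_j)\to p'\neq p$. In an affine chart $\CC^n$, choose an open ball $U$ centred at $p$ with $p'\notin\overline{U}$. We may assume that $g_j(0)\in U$ and $g_j(z_j)\notin U$ for all $j$. Let $w_j$ be a point of least modulus with $g_j(w_j)\notin U$. Then $0<|w_j|\leq|z_j|$, the map $g_j$ sends the disc $|z|\leq|w_j|$ into $\overline{U}\subset\CC^n$, and $g_j(w_j)\in\partial U$. After passing to a subsequence, $g_j(w_j)\to q\in\partial U$.

Put $\ell_j=-\log|w_j|$, so that $\ell_j\to\infty$. The holomorphic map $\zeta\mapsto g_j(w_je^{\ell_j\zeta})$ sends $\Delta$ into $X$, and hence decreases distances. Taking $\zeta=0$ and $\zeta=i\theta/\ell_j$, for large $j$ we get
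\[
\sup_{|\theta|\leq\pi} d_X\bigl(g_j(w_j),\,g_j(w_je^{i\theta})\bigr)\leq d_\Delta(0,\pi/\ell_j)\longrightarrow 0.
\]
By \eqref{eq:hyp}, we have $g_j(w_je^{i\theta})\to q$ uniformly in $\theta$. The mean value property in $\CC^n$ now gives
\[
g_j(0)=\frac{1}{2\pi}\int_{-\pi}^{\pi}g_j(w_je^{i\theta})\,d\theta\longrightarrow q .
\]
Thus the centre $p$ of $U$ equals the boundary point $q$, which is absurd.
\end{proof}

We pass from $k$ to $\CC$ by the usual Lefschetz principle.

\begin{lemma}\label{lem:lefschetz}
Any countable collection of varieties and morphisms over $k$ descends, together with $X\subset\Xbar\subset\PP^n_k$, to an algebraically closed subfield $k_1\subset k$ which has an embedding $k_1\to\CC$ along which $X$ becomes hyperbolically embedded in $\Xbar$.
\end{lemma}

\begin{proof}
The given model over $k_0$ descends to a finitely generated subfield, with the same complexification. So we may take $k_0$ countable. Adjoin to $k_0$ the countably many coefficients that define our data, and let $k_1$ be the algebraic closure in $k$ of the resulting field. Since $k_1$ is countable and $\CC$ has uncountable transcendence degree over $k_0$, the embedding $k_0\to\CC$ extends to $k_1$.
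\end{proof}

Extending an algebraically closed base field does not affect integrality, smoothness, degrees, or whether two morphisms are equal. So, when we argue by contradiction from a sequence of morphisms, Lemma~\ref{lem:lefschetz} allows us to assume that $k=\CC$.

\begin{proposition}\label{prop:bounded}
For every curve $C$, the following statements hold.
\begin{enumerate}
\item If $k=\CC$, then $\Hom_\CC(C,X)$ is equicontinuous on $\Cbar$.
\item The degree is bounded on $\Hom_k(C,X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each point of $\Cbar$ is the centre of a coordinate disc $\Delta$ with $\Delta^*\subset C$, so Lemma~\ref{lem:disc} gives (1).

For (2), suppose that $\deg f_j\to\infty$. We may assume that $k=\CC$. By (1) and Arzel\`a--Ascoli, a subsequence converges uniformly on $\Cbar$. Two uniformly close maps to $\PP^n$ are homotopic along shortest geodesics, and so have the same degree. The degree is therefore eventually constant on the subsequence, a contradiction.
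\end{proof}

\begin{theorem}[Finiteness criterion]\label{thm:criterion}
Let $F\subset\Hom_k(C,X)$. If $F(t)$ is finite for infinitely many $t\in C(k)$, then $F$ is finite.
\end{theorem}

\begin{proof}
Let $d$ bound the degree on $\Hom_k(C,X)$. Let $f=[f_0:\cdots:f_n]$ and $g=[g_0:\cdots:g_n]$ be distinct elements of $F$. Then some $f_rg_s-f_sg_r$ is a nonzero section of $f^*\OO(1)\otimes g^*\OO(1)$, a line bundle of degree at most $2d$. This section vanishes wherever $f$ and $g$ agree, so they agree at no more than $2d$ points. Hence $F$ injects into $F(t_0)\times\cdots\times F(t_{2d})$ for any distinct $t_0,\ldots,t_{2d}\in C(k)$, and we can choose these points so that each factor is finite.
\end{proof}

\section{Application to integral points}\label{section:integral}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Let $A\subset k$ and $\mathcal{X}$ be as in the definition of arithmetic hyperbolicity, and let $L\supset k$ be algebraically closed. It suffices to show that $\mathcal{X}(B)$ is finite for every finitely generated ring $B$ with $A\subset B\subset L$. We use induction on the transcendence degree $m$ of $k(B)$ over $k$. If $m=0$, then $B\subset k$ and the claim is our hypothesis.

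Let $m>0$. Choose a transcendence basis $b_1,\ldots,b_m$ of $k(B)$ over $k$, and let $K$ be the algebraic closure of $k(b_1,\ldots,b_{m-1})$ in $L$. The subring $K[B]\subset L$ is a finitely generated $K$-algebra of dimension one. Let $C$ be the smooth locus of $\Spec K[B]$. Since $B$ injects into the function field of $C$ and $\mathcal{X}$ is separated, composition with $C\to\Spec B$ identifies $\mathcal{X}(B)$ with a subset $F$ of $\Hom_K(C,X_K)$.

A point $t\in C(K)$ gives a $K$-algebra homomorphism $t:K[B]\to K$, and $F(t)$ lies in the image of $\mathcal{X}(t(B))\to\mathcal{X}(K)$. The ring $t(B)$ is finitely generated, contains $A$, and is contained in $K$, which has transcendence degree $m-1$ over $k$. By induction, $F(t)$ is finite. This holds for all $t\in C(K)$, so Theorem~\ref{thm:criterion}, applied to $X_K\subset\Xbar_K$, shows that $F$ is finite.
\end{proof}

\begin{remark}
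Hyperbolicity entered this proof only through Proposition~\ref{prop:bounded}(2). Thus the Persistence Conjecture holds for any quasi-projective variety such that, over every algebraically closed extension of $k$, the maps from each fixed curve have bounded degree.
\end{remark}

\section{Urata's theorem in the logarithmic case}\label{section:urata}

Here we use one further tool, Chevalley's theorem: a morphism of varieties sends constructible sets to constructible sets. We begin with curves. As in \cite[Theorem~2.4]{JL}, both base points may lie on the boundary.

\begin{theorem}\label{thm:curves}
Let $c\in\Cbar(k)$ and $x\in\Xbar(k)$. Then $F=\{f\in\Hom_k(C,X): f(c)=x\}$ is finite.
\end{theorem}

To prove this, we need the sets $F(t)$ to be constructible. Chevalley's theorem is applied to a Hom-scheme for a similar purpose in \cite[Proposition~3.2]{JLitt}. For us a vector space of sections suffices.

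\begin{lemma}\label{lem:constructible}
With $F$ as in Theorem~\ref{thm:curves} and $k=\CC$, the set $F(t)\subset\PP^n$ is constructible for every $t\in\Cbar$.
\end{lemma}

\begin{proof}
Let $d$ bound the degree on $F$, let $\gamma$ be the genus of $\Cbar$, and fix a line bundle $M$ of degree $d+2\gamma$ on $\Cbar$. Put $V=H^0(\Cbar,M)^{n+1}$. Let $\Gamma\subset V^2\times\Cbar\times\PP^n$ be the locally closed set of those $(a,b,z,p)$ for which $a(z)$ and $b(z)$ together span exactly the line $p\subset\CC^{n+1}$. This condition does not depend on the trivialization of $M$ at $z$.

If a pair $(a,b)$ admits such a $p$ for every $z\in\Cbar$, then $z\mapsto p$ is a morphism, given locally by $a$ or by $b$. Every $f\in F$ arises in this way. Indeed, $M\otimes f^*\OO(-1)$ has degree at least $2\gamma$, so it is base point free by Riemann--Roch. It therefore has two sections $u,v$ without a common zero, and we take $a=(uf_0,\ldots,uf_n)$ and $b=(vf_0,\ldots,vf_n)$.

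Let $\Gamma'\subset\Gamma$ be the constructible subset defined by requiring $p\in X$ when $z\in C$, and $p=x$ when $z=c$. The pairs that define an element of $F$ form the set
\[
S=\{(a,b)\in V^2 : \text{for every } z\in\Cbar \text{ there is a } p\in\PP^n \text{ with } (a,b,z,p)\in\Gamma'\}.
\]
It is obtained from $\Gamma'$ by projections and complements, so it is constructible by Chevalley's theorem. Hence so is $F(t)$, the projection of $\Gamma\cap(S\times\{t\}\times\PP^n)$ to $\PP^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By Lemma~\ref{lem:lefschetz}, we may assume that $k=\CC$. Choose a ball $U$ around $x$ in an affine chart $\CC^n$. By equicontinuity at $c$ (Proposition~\ref{prop:bounded}), we have $F(t)\subset U$ for all $t$ near $c$. For such $t$, each coordinate projection of $F(t)$ is a bounded constructible subset of $\CC$. A constructible subset of $\CC$ is finite or cofinite, so $F(t)$ is finite. Now apply Theorem~\ref{thm:criterion}.
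\end{proof}

The passage from curves to arbitrary $Y$ is the standard one; compare \cite[Lemma~2.6]{JL}.

\begin{proof}[Proof of Theorem \ref{thm:II}]
Suppose that $f_1,f_2,\ldots:Y\to X$ are distinct morphisms sending $y$ to $x$. By Lemma~\ref{lem:lefschetz}, we may assume that $k=\CC$. For $r\neq s$, the locus where $f_r=f_s$ is a proper closed subset of $Y$. As $\CC$ is uncountable, some $y'\in Y(\CC)$ lies outside all of these loci. Any two points of an integral variety lie on an irreducible curve \cite[\S6, Lemma, p.~56]{Mumford}. Let $C$ be the normalization of such a curve through $y$ and $y'$, and let $c\in C$ lie over $y$. The $f_r$ induce infinitely many distinct morphisms $C\to X$ sending $c$ to $x$, contrary to Theorem~\ref{thm:curves}.
\end{proof}

\begin{thebibliography}{JLSZ}

\bibitem[Jav]{JAut}
A.~Javanpeykar.
\newblock Arithmetic hyperbolicity: automorphisms and persistence.
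\newblock {\em Math. Ann.}, 381:439--457, 2021. arXiv:1809.06818.

\bibitem[JLe]{JL}
A.~Javanpeykar and A.~Levin.
\newblock Urata's theorem in the logarithmic case and applications to integral points.
\newblock {\em Bull. Lond. Math. Soc.}, 54, 2022. Numbering as in arXiv:2002.11709.

\bibitem[JLi]{JLitt}
A.~Javanpeykar and D.~Litt.
\newblock Integral points on algebraic subvarieties of period domains: from number fields to finitely generated fields.
\newblock arXiv:1907.13536.

\bibitem[JLSZ]{JLSZ}
A.~Javanpeykar, S.~Lu, R.~Sun, and K.~Zuo.
\newblock Finiteness of pointed maps to moduli spaces of polarized varieties.
\newblock arXiv:2310.06784.

\bibitem[JK94]{JK}
J.~E. Joseph and M.~H. Kwack.
\newblock Hyperbolic imbedding and spaces of continuous extensions of holomorphic maps.
\newblock {\em J. Geom. Anal.}, 4(3):361--378, 1994.

\bibitem[Kob98]{KobayashiBook}
S.~Kobayashi.
\newblock {\em Hyperbolic complex spaces}.
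\newblock Grundlehren Math. Wiss. 318. Springer-Verlag, Berlin, 1998.

\bibitem[Kwa69]{Kwack}
M.~H. Kwack.
\newblock Generalization of the big Picard theorem.
\newblock {\em Ann. of Math. (2)}, 90:9--22, 1969.

\bibitem[Lan60]{Lang}
S.~Lang.
\newblock Integral points on curves.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 6:27--43, 1960.

\bibitem[Lic]{Licht}
P.~Licht.
\newblock Finiteness theorems for complements of large divisors.
\newblock arXiv:2203.11126.

\bibitem[Mum70]{Mumford}
D.~Mumford.
\newblock {\em Abelian varieties}.
\newblock Oxford University Press, London, 1970.

\bibitem[Nog88]{Noguchi}
J.~Noguchi.
\newblock Moduli spaces of holomorphic mappings into hyperbolically imbedded complex spaces and locally symmetric spaces.
\newblock {\em Invent. Math.}, 93:15--34, 1988.

\bibitem[PR07]{PR}
G.~Pacienza and E.~Rousseau.
\newblock On the logarithmic Kobayashi conjecture.
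\newblock {\em J. Reine Angew. Math.}, 611:221--235, 2007.

\bibitem[Ura79]{Urata}
T.~Urata.
\newblock Holomorphic mappings into taut complex analytic spaces.
\newblock {\em T\^ohoku Math. J. (2)}, 31(3):349--353, 1979.

\end{thebibliography}

\end{document}
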